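\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\can}{\nabla^{\mathrm{can}}}

\title{Dormant opers of higher types and Quot-schemes, without slope estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joshi and Pauly identified dormant opers of type $q$ on a curve with certain subsheaves of the Frobenius direct image of a semi-stable bundle $Q$ of rank $q$, in large characteristic. We give a short proof of this correspondence, valid for every $Q$ and in every characteristic. For $q=1$ the same method shows that all components of the relevant Quot-schemes have the expected dimension. We also show that their finiteness theorem for direct sums of line bundles is false as stated, as is the conjecture it supports, and we prove a corrected version.
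\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth connected projective curve $X$ over $k$ of genus $g\geq 2$, with Frobenius morphism $F$. For a vector bundle $Q$ on $X$, the subsheaves of $F_*Q$ of rank $r$ and degree $e$ are parameterized by a projective scheme $\Quot^{r,e}(F_*Q)$. For large $p$ these schemes contain all stable bundles destabilized by Frobenius, and the most destabilized ones pull back to dormant opers \cite{JP15}. This leads to the following question.

\begin{problem}\label{pb}
Which subsheaves of $F_*Q$ pull back to opers with first quotient $Q$? Are all such dormant opers obtained in this way, and are these subsheaves finite in number?
\end{problem}

The central result of Joshi and Pauly on opers of higher types \cite[Theorem~7.2]{JP20} answers the first two questions for semi-stable $Q$ and $p>r(r-1)(g-1)$. To pass from a subsheaf to an oper, they compare ranks and degrees of graded pieces using \cite[Lemma~3.4.2]{JP15}. To go back, they first prove that the Frobenius descent of the oper is semi-stable. They then embed it in $F_*Q$ by means of a bound on the slopes of subbundles of $F_*Q$ \cite[Proposition~4.2.1]{JP15}, which rests on a formula of Sun and a numerical optimization.

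Our main purpose is to give a simpler proof of this theorem (Theorem~\ref{main}). The flag of an oper is recovered from its first step by differentiation. So a horizontal map between opers which is an isomorphism on first quotients pulls one flag back to the other, and is therefore injective. This observation replaces all the stability arguments, and the hypotheses on $p$ and on the semi-stability of $Q$ disappear with them. The only theorem used is Cartier descent.

The argument has two close predecessors. Over $\mathbb{C}$, opers of higher type were studied by Biswas \cite{Bis03} through a natural map to the jet bundles of the first quotient; see also \cite[Section~3]{BSY20}. Our map $\varphi$ is its analogue in characteristic $p$. For $q=1$ and $r<p$, Wakabayashi identified dormant opers with a Quot-scheme, even in families, using adjunction and the oper condition \cite[Proposition~9.3.3]{Wak}. Our contribution here is to reduce the matter, for all types at once, to the identity \eqref{flag} and one degree count.

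The last two sections concern the finiteness question, and are not needed for Theorem~\ref{main}. In Section~4 we take $q=1$. A Wronskian argument reproves the finiteness of dormant opers \cite[Theorem~6.2.1]{JP15} together with the dimension theorem \cite[Theorem~5.3]{JP20}. It extends the latter from the components containing a dormant oper to all components.

For $q\geq 2$, finiteness is conjectured in \cite[Conjecture~7.6]{JP20}, and is asserted in \cite[Theorem~3.5]{JP20} when $Q$ is a direct sum of distinct line bundles. We do not reprove that theorem, because it is false. Section~5 gives counterexamples to both statements and proves what remains true.

\section{Preliminaries on opers}

We take $F\colon X\to X'$ to be the relative Frobenius morphism, which is finite and faithfully flat of degree $p$. As $k$ is perfect, it differs from the absolute Frobenius used in \cite{JP20} by an isomorphism of schemes, so the statements are unaffected. We put $K=\Omega^1_X$.

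For a vector bundle $E$ on $X'$, the bundle $F^*E=\cO_X\otimes_{\cO_{X'}}E$ has degree $p\deg E$ and carries the connection $\can=d\otimes 1$. Cartier's theorem \cite[Theorem~5.1]{Katz} says that $E\mapsto(F^*E,\can)$ is an equivalence between vector bundles on $X'$ and vector bundles on $X$ with a connection of $p$-curvature zero.

\begin{defn}
An \emph{oper of type $q$ and length $\ell$} is a vector bundle $W$ with a connection $\nabla$ and a flag of subbundles $W=W_0\supset\dots\supset W_\ell=0$, such that the \emph{first quotient} $Q=W/W_1$ has rank $q$ and, for $1\leq i<\ell$, the connection maps $W_i$ to $W_{i-1}\otimes K$ and induces an isomorphism
\[
W_i/W_{i+1}\longrightarrow (W_{i-1}/W_i)\otimes K .
\]
It is \emph{dormant} if $\nabla$ has $p$-curvature zero. We set $W_i=0$ for $i>\ell$.
\end{defn}

The injectivity of these maps means that
\begin{equation}\label{flag}
W_{i+1}=\{s\in W_i : \nabla s\in W_i\otimes K\}\qquad\text{for all } i\geq 1.
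\end{equation}
Since $W_i/W_{i+1}\simeq Q\otimes K^{i}$ for $i<\ell$, we also have, for $n\leq\ell$,
\begin{equation}\label{deg}
\operatorname{rk}(W/W_n)=nq,\qquad \deg(W/W_n)=n\bigl(\deg Q+q(n-1)(g-1)\bigr).
\end{equation}

The basic example is due to \cite[Section~5]{JRXY} and \cite{Sun}. We include the verification.

\begin{lemma}\label{canonical}
Let $Q$ be a vector bundle of rank $q$. Then $V=F^*F_*Q$, with $\can$, has a canonical flag $V_\bullet$ making it an oper of length $p$, whose first quotient is the adjunction map $\varepsilon\colon V\to Q$.
\end{lemma}

\begin{proof}
The sheaf $V=\cO_X\otimes_{\cO_{X'}}Q$ is a module over $A=\cO_X\otimes_{\cO_{X'}}\cO_X$. Put $V_i=I^iV$, where $I$ is the kernel of the multiplication $A\to\cO_X$. Then $V_1=\ker\varepsilon$. If $t$ is a local \'etale coordinate and $u=t\otimes1-1\otimes t$, then $A=\cO_X[u]/(u^p)$ and $I=(u)$. A local basis $(e_a)$ of $Q$ gives an $A$-basis $v_a=1\otimes e_a$ of $V$. So the $u^iv_a$ form a basis of $V_i/V_{i+1}$ for $i<p$, and
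\[
\can(u^iv_a)=i\,u^{i-1}v_a\otimes dt .
\]
As $i$ is invertible for $1\leq i<p$, the oper conditions hold.
\end{proof}

\section{The correspondence for dormant opers of type $q$}

We keep the notation $V,V_\bullet,\varepsilon$ of Lemma~\ref{canonical}.

\begin{theorem}\label{main}
Let $\ell\geq1$, let $Q$ be any vector bundle of rank $q$ and degree $-q(\ell-1)(g-1)$, and put $r=\ell q$. The following hold in every characteristic $p>0$.
\begin{enumerate}[label={\bf(\arabic*)}]
\item Let $[E]\in\Quot^{r,0}(F_*Q)$ and $W=F^*E\subset V$. If $W\cap V_\ell=0$, then $(W,\can,W\cap V_\bullet)$ is a dormant oper of type $q$ and length $\ell$, with first quotient $\varepsilon\colon W\to Q$.
\item Every dormant oper $(W,\nabla,W_\bullet)$ of length $\ell$ with $W/W_1\simeq Q$ is isomorphic to one of the opers in {\bf(1)}.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(1)} We have $\ell\leq p$, since $F_*Q$ has rank $pq$. By \eqref{deg}, the map $W\to V/V_\ell$ is an injection between two bundles of rank $r$ and degree $0$. It is therefore an isomorphism, and it carries $W_i=W\cap V_i$ onto $V_i/V_\ell$ for $i\leq \ell$. Thus the inclusion $W\subset V$, which is horizontal, identifies $W_i/W_{i+1}$ with $V_i/V_{i+1}$ for $i<\ell$. So $W$ inherits the oper conditions from $V$.

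\smallskip
{\bf(2)} By Cartier's theorem $(W,\nabla)=(F^*E,\can)$, and $E$ has rank $r$ and degree $0$ by \eqref{deg}. Let $\iota\colon E\to F_*Q$ be adjoint to the quotient map $f\colon W\to Q$. Then $\varphi=F^*\iota\colon W\to V$ is horizontal and $\varepsilon\varphi=f$, so that $\varphi^{-1}(V_1)=W_1$. Applying \eqref{flag} to both opers, we get by induction
\[
\varphi^{-1}(V_i)=W_i\qquad\text{for all } i .
\]
In particular $\ker\varphi\subset\varphi^{-1}(V_\ell)=0$. Hence $\iota$ is injective, as $F$ is faithfully flat. Once $E$ is viewed as a subsheaf of $F_*Q$, the displayed equality reads $W\cap V_i=W_i$, and in particular $W\cap V_\ell=0$.
\end{proof}

\begin{rem}\label{omega}
Following \cite[Section~7]{JP20}, write $\Omega(Q)\subset\Quot^{r,0}(F_*Q)$ for the locus where $F^*E\cap V_\ell=0$. For $\ell\leq p$, the proof of (1) shows that a subsheaf $E\subset F_*Q$ lies in $\Omega(Q)$ if and only if $F^*E\to V/V_\ell$ is an isomorphism. In particular $\Omega(Q)$ is open. The two constructions above are inverse to each other, because adjunction is bijective. So $\Omega(Q)(k)$ is the set of isomorphism classes of dormant opers of length $\ell$ endowed with an isomorphism $W/W_1\simeq Q$.
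\end{rem}

\section{The dimension of the Quot-scheme when $q=1$}

In this section $2\leq r\leq p$, and $L$ is a line bundle of degree $-(r-1)(g-1)+d$. We put $V=F^*F_*L$, so that $V/V_r$ has rank $r$ and degree $rd$. The argument is modelled on the finiteness of the classical Wronski map (compare \cite{EH}). As in \cite{JP15}, finiteness comes from playing a proper scheme against an affine one.

The first lemma is known (compare \cite[Lemma~3.4.2]{JP15}). It is another consequence of \eqref{flag}.

\begin{lemma}\label{wronskian}
For $[E]\in\Quot^{r,e}(F_*L)$ the map $j\colon F^*E\to V/V_r$ is injective. Hence $\det j$ vanishes on an effective divisor $\Wr(E)$ of degree $rd-pe$.
\end{lemma}

\begin{proof}
The sheaves $W_i=F^*E\cap V_i$ have torsion-free successive quotients. They satisfy $\can W_{i+1}\subset W_i\otimes K$ and \eqref{flag}, because the $V_i$ do. So $W_i=W_{i+1}$ implies $W_{i+1}=W_{i+2}$, and then, by repetition, $W_i=0$. The rank therefore drops at each step until it is zero, and $W_r=0$.
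\end{proof}

\begin{lemma}\label{subbundles}
The open subset $U_e\subset\Quot^{r,e}(F_*L)$ parameterizing subbundles has dimension at most $rd-pe$, and is empty if $rd<pe$.
\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{wronskian}. For the first, pull the universal subsheaf back to a vector bundle $\mathcal W$ on $X\times\Quot^{r,e}(F_*L)$. It has maps $\varphi\colon\mathcal W\to V$ and $j\colon\mathcal W\to V/V_r$, where we omit pull-backs from $X$. By Lemma~\ref{wronskian}, $\det j$ defines a relative effective divisor. So $\Wr$ is a morphism to $\mathrm{Sym}^{rd-pe}X$, and it suffices to show that each fibre contains only finitely many subbundles.

Let $Z$ be an irreducible component of $\Wr^{-1}(D)$, with its reduced structure. On $X\times Z$ the divisor of $\det j$ is $D\times Z$. By Cramer's rule, $\varphi\circ j^{-1}$ therefore defines a morphism
\[
Z\longrightarrow \Hom\bigl((V/V_r)(-D),\,V\bigr).
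\]
Its source is a projective variety and its target is a vector space, so it is constant. But its value at $[E]$ is a map whose image over $X\setminus D$ is $F^*E$. Thus all members of $Z$ have the same generic fibre, and at most one of them is a subbundle.
\end{proof}

\begin{theorem}\label{dimension}
Let $2\leq r\leq p$ and $d\geq0$, and let $\mathcal C$ be any irreducible component of $\Quot^{r,0}(F_*L)$.
\begin{enumerate}[label={\bf(\arabic*)}]
\item $\dim\mathcal C=rd$.
\item For general $[E]\in\mathcal C$ the adjoint map $F^*E\to L$ is surjective.
\item If $d=0$, then $\Quot^{r,0}(F_*L)$ is finite and equal to $\Omega(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(1)} Each $[E]\in\Quot^{r,0}(F_*L)$ has some colength $e$ in its saturation $\overline E$, and then $[\overline E]\in U_e$ and $0\leq e\leq rd/p$. For fixed $\overline E$, the subsheaves of colength $e$ form a Quot-scheme whose tangent spaces $\Hom(E,\overline E/E)$ have dimension $re$. So $\Quot^{r,0}(F_*L)$ is covered by the images of finitely many relative Quot-schemes over the $U_e$, each of dimension at most
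\[
(rd-pe)+re\leq rd .
\]
On the other hand, by Grothendieck's estimate \cite[Proposition~2.2.8]{HL}, the dimension at any point $[E]$ is at least
\begin{equation}\label{chi}
\chi\bigl(E^*\otimes(F_*L/E)\bigr)=\chi(F^*E^*\otimes L)-\chi(E^*\otimes E)=rd .
\end{equation}
Applying this at a point lying on no component other than $\mathcal C$ gives (1).

\smallskip
{\bf(2)} The map $F^*E\to L$ vanishes at $x$ exactly when $E\subset F_*(L(-x))$. For $d=0$ this is excluded by Lemma~\ref{wronskian} applied to $L(-x)$. For $d\geq1$, these $E$ form the image of a relative Quot-scheme over $X$ whose fibres have dimension at most $r(d-1)$, by (1). This image has dimension at most $r(d-1)+1<rd$.

\smallskip
{\bf(3)} This follows from (1) and Lemma~\ref{wronskian}.
\end{proof}

\begin{rem}
For $r\geq2$, the hypothesis $p>r(r-1)(r-2)(g-1)$ of \cite[Theorem~5.3]{JP20} implies $r\leq p$. So Theorem~\ref{dimension} contains that result.
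\end{rem}

\section{Finiteness can fail when $q\geq2$}

Let $q,\ell\geq2$ and assume that $r=\ell q<p$. This holds under the hypothesis $p>r(r-1)(r-2)(g-1)$ made in \cite[Theorem~3.5 and Conjecture~7.6]{JP20}. We will quote two results, neither of which was used above.
\begin{enumerate}[label={\bf(\alph*)}]
\item If $1<n<p$ and $M$ is a line bundle of degree $-(n-1)(g-1)$, then $\Quot^{n,0}(F_*M)\neq\emptyset$. This is a case of \cite[Proposition~2.3.2]{JP15}, where it is deduced from Hirschowitz's bound.
\item If $H\neq 0$ is a vector bundle on $X'$ with $\chi(H)=0$, then the set of $N\in\Pic^0(X')$ with $H^0(H\otimes N)\neq0$ is either all of $\Pic^0(X')$ or the support of a divisor algebraically equivalent to $\operatorname{rk}(H)$ times the theta divisor \cite[\S1.8]{Ray}. As $g\geq2$, this set is infinite.
\end{enumerate}

Let $Q=L_1\oplus\dots\oplus L_q$, where the $L_i$ are line bundles of degree $-(\ell-1)(g-1)$, and consider the injective map
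\[
\Phi\colon\prod_{i=1}^q\Quot^{\ell,0}(F_*L_i)(k)\longrightarrow\Quot^{r,0}(F_*Q)(k),\qquad (E_i)\longmapsto\bigoplus_i E_i .
\]
For pairwise non-isomorphic $L_i$, \cite[Theorem~3.5]{JP20} asserts that $\Phi$ is a bijection onto a certain residual locus, which is consequently finite. By its definition, that locus contains the set $R(Q)$ of all $[E]$ whose projections to the $F_*L_i$ are all non-zero. Later in \cite{JP20} it is identified with the locus $\Omega(Q)$ of Remark~\ref{omega}. We examine both readings. For the first we use line subsheaves of $Q$, as in \cite[Section~6]{JP20}.

\begin{proposition}\label{residual}
The set $R(Q)$ is infinite for every choice of the $L_i$.
\end{proposition}

\begin{proof}
Take a line bundle $M$ of degree $-(r-1)(g-1)$ and, by (a), a point $[E]\in\Quot^{r,0}(F_*M)$. Since $\deg(M^{-1}\otimes L_i)=(r-\ell)(g-1)\geq g$, there are non-zero maps $s_i\colon M\to L_i$. For $c\in k^*$ put
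\[
\sigma_c=(cs_1,s_2,\dots,s_q)\colon M\longrightarrow Q,\qquad E_c=(F_*\sigma_c)(E)\subset F_*Q .
\]
Each $E_c$ is isomorphic to $E$ and projects injectively to every $F_*L_i$, so $[E_c]\in R(Q)$. For $c\neq c'$ we have $\sigma_c(M)\cap\sigma_{c'}(M)=0$, so the $E_c$ are pairwise distinct.
\end{proof}

\begin{rem}
The proof of \cite[Theorem~3.5]{JP20} infers that $E\cap F_*L_i\neq0$ from the non-vanishing of the projections of $E$. For the sheaves $E_c$ all these intersections are zero.
\end{rem}

For the second reading the correct statement is the following. The torus $T=(k^*)^q$ acts diagonally on $Q$, hence on $\Omega(Q)$.

\begin{theorem}\label{corrected}
Keep the above notation.
\begin{enumerate}[label={\bf(\arabic*)}]
\item The map $\Phi$ is a bijection onto the set of $T$-fixed points of $\Omega(Q)(k)$. This set is finite and non-empty.
\item The image of $\Phi$ is all of $\Omega(Q)(k)$ if and only if $\dim\Omega(Q)=0$.
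\item On every curve $X$ there are pairwise non-isomorphic $L_1,\dots,L_q$ for which $\dim\Omega(Q)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $V^{(i)}=F^*F_*L_i$, so that $V=\bigoplus V^{(i)}$ compatibly with the flags.

\smallskip
{\bf(1)} The $T$-stable subsheaves of $F_*Q$ are the sums $E=\bigoplus E_i$ with $E_i\subset F_*L_i$. For such a sum, $F^*E\to V/V_\ell$ is an isomorphism if and only if each $F^*E_i\to V^{(i)}/V^{(i)}_\ell$ is. By Remark~\ref{omega} the fixed set is therefore $\prod\Omega(L_i)(k)$. By Theorem~\ref{dimension}(3) and (a), each $\Omega(L_i)$ equals $\Quot^{\ell,0}(F_*L_i)$ and is finite and non-empty.

\smallskip
{\bf(2)} If $\Omega(Q)(k)$ is finite, the connected group $T$ fixes each of its points. So both implications follow from (1).

\smallskip
{\bf(3)} Choose any $L_2$ and any $[E_2]\in\Omega(L_2)$, and put $G=F_*L_2/E_2$. Then $F^*G\simeq V^{(2)}_\ell$, so $G$ is a vector bundle of rank $p-\ell>0$. Moreover $\chi(E_2^*\otimes G)=0$ by \eqref{chi}. The kernel of $F^*\colon\Pic^0(X')\to\Pic^0(X)$ is finite. So by (b) there are $N\in\Pic^0(X')$ with $F^*N\not\simeq\cO_X$ and a non-zero map
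\[
h\colon E_2\otimes N\longrightarrow G .
\]
Put $L_1=L_2\otimes F^*N$ and $E_1=E_2\otimes N\subset F_*L_1$. Then $[E_1]\in\Omega(L_1)$ by Theorem~\ref{dimension}(3). Choose $L_3,\dots,L_q$ so that the $L_i$ are pairwise non-isomorphic, and choose $[E_i]\in\Omega(L_i)$ for $i\geq3$. For $c\in k$ define a subsheaf of $F_*Q$ by
\[
E(c)=\{(a,b)\in E_1\oplus F_*L_2 : b\bmod E_2=c\,h(a)\}\oplus E_3\oplus\dots\oplus E_q .
\]
These subsheaves are pairwise distinct, since $h\neq0$.

Projection to $F_*L_1$ exhibits $E(c)$ as an extension of $E_1$ by $\bigoplus_{i\geq2}E_i$, so $E(c)$ has rank $r$ and degree $0$. A local section of $F^*E(c)\cap V_\ell$ has its first component in $F^*E_1\cap V^{(1)}_\ell=0$. It therefore lies in $\bigoplus_{i\geq2}\bigl(F^*E_i\cap V^{(i)}_\ell\bigr)=0$. Hence all the $E(c)$ belong to $\Omega(Q)$, which is infinite.
\end{proof}

\begin{rem}
The bundle $Q$ in (3) is semi-stable, so it also contradicts \cite[Conjecture~7.6]{JP20}, which predicts $\dim\Omega(Q)=0$. The $E(c)$ with $c\neq0$ form a single $T$-orbit. The example thus leaves open whether $\Omega(Q)$ is finite for stable $Q$ or for general $L_i$, and whether it always consists of finitely many $\mathrm{Aut}(Q)$-orbits.
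\end{rem}

\end{document}
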